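\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
{\large\bf The asymptotic expansion of Tracy-Widom laws, \\ uniformly in $\beta$}

\vspace{20pt}
{\bf Abstract}
\end{center}

The $s\to-\infty$ expansion of the Tracy-Widom law $\FF_\beta(s)$ is known for each fixed $\beta$, and for $\beta=2$ its coefficients are the symplectic invariants of a plane curve $\Sigma_{\mathrm{TW}}$. We prove that it holds uniformly in $\beta\in(0,\infty)$. It is an expansion in two independent small parameters, with factorial error bounds and absolute constants, valid as soon as $\min(1,\beta)|s|^{3/2}$ is large. It can be differentiated, and it extends to the laws with one spike. When only one of the two parameters tends to zero, we find exact equivalents of $\FF_\beta$. They involve Painlev\'e II for $\beta\to\infty$, and a quartic oscillator for $\beta\to0$.

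\section*{Introduction}

The Tracy-Widom laws describe the fluctuations of the extreme eigenvalue of a large random matrix. There is one such law for each Dyson index $\beta>0$. The Gaussian $\beta$ ensemble is the probability measure on $\mathbb{R}^n$ proportional to:
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,\prod_{i=1}^n e^{-\beta n\lambda_i^2/4}\,\dd\lambda_i ,
\]
and Ram\'irez, Rider and Vir\'ag \cite{RRV} proved the existence of the limit:
\[
\FF_\beta(s)=\lim_{n\to\infty}\Prob\big[\lambda_{\max}\le 2+s\,n^{-2/3}\big].
\]
For $\beta=2$, it is expressed through the Painlev\'e II equation \cite{TW}. Borot and Eynard \cite{BE} showed that the coefficient $A_g$ of $(-s/2)^{3-3g}$ in the left tail of $\ln\FF_2(s)$ is the genus $g$ symplectic invariant of the curve:
\[
(\Sigma_{\mathrm{TW}})\,:\qquad y^2=x+\frac1x-2 .
\]
Borot, Eynard, Majumdar and Nadal \cite{BEMN} predicted from loop equations the analogous expansion for every $\beta$. To write it, we set, for $s<0$:
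\[
\kappa=\frac\beta2,\qquad N=(-s/2)^{3/2},\qquad \eps_1=\frac1N,\qquad \eps_2=\frac1{\kappa N},\qquad \eps=\eps_1+\eps_2 .
\]
The prediction was recently established by Duan \cite[Thm.~1.1 and 1.2]{Duan}:

\begin{theorem}\label{known}
There are homogeneous polynomials $\mathcal F_k$ of degree $k$, with $\mathcal F_k(\eps_2,\eps_1)=(-1)^k\mathcal F_k(\eps_1,\eps_2)$, such that for fixed $\beta>0$ and fixed $M\ge3$:
\begin{align}
\ln\FF_\beta(s)={}&-\frac{\kappa|s|^3}{12}+\frac{\sqrt2}{3}(\kappa-1)|s|^{3/2}+\frac{\kappa+\kappa^{-1}-3}{8}\ln|s|+\chi_\beta\nonumber\\
&+\frac1{\eps_1\eps_2}\sum_{k=3}^{M-1}\mathcal F_k(\eps_1,\eps_2)+R_M(\beta,s),\label{eq:exp}
\end{align}
with $R_M=O(N^{2-M})$ when $s\to-\infty$. The constant is:
\begin{align}
\chi_\beta={}&\kappa\Big(\frac1{12}-\zeta'(-1)\Big)+\frac{\gamma_{\mathrm E}}{12\kappa}-\frac{\ln2\pi}{4}-\frac{\ln\kappa}{2}+\Big(\frac{17}{8}-\frac{25}{24}(\kappa+\kappa^{-1})\Big)\ln2\nonumber\\
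&+\int_0^\infty\Big(\frac{x}{e^x-1}-1+\frac x2-\frac{x^2}{12}\Big)\frac{\dd x}{x^2(e^{\kappa x}-1)} .\label{eq:chi}
\end{align}
\end{theorem}

For instance, $\mathcal F_3=(\eps_2-\eps_1)(54\eps_1^2-139\eps_1\eps_2+54\eps_2^2)/384$, and $\mathcal F_{2g}(1,1)=A_g$. The terms up to $\chi_\beta$ were also obtained by Liu and Zhang \cite{LZ}, after \cite{DIK,BBD} for $\beta=1,2,4$ and \cite{WX} for even $\beta$.

In all these works $\beta$ is fixed: the point $(\eps_1,\eps_2)$ tends to the origin along a ray, and the error constants depend on the ray and on $M$ in an unspecified way. Even local uniformity in $\beta$ is not claimed in \cite{Duan}, nor is an expansion of the density. Our main result controls a whole neighborhood of the origin in the quadrant, at all orders simultaneously.

\begin{proposition}\label{main}
There are absolute constants $c,C>0$ such that, for all $\beta>0$, all $s<0$ with $\eps\le c$, and all $M\ge3$:
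\[
|R_M(\beta,s)|+|s\,\partial_sR_M(\beta,s)|\le\frac{M!\,(C\eps)^M}{\eps_1\eps_2}.
\]
\end{proposition}

In particular, truncation at $M=\lfloor1/(C\eps)\rfloor$ leaves an error $O(e^{-c'/\eps}/\eps_1\eps_2)$, with an absolute $c'>0$. The proof also covers the laws $\FF_\beta(s,w)$ of Bloemendal and Vir\'ag \cite{BV}, which describe a critical rank one perturbation of strength $w\in\mathbb R$ (see Section~\ref{sec:SAO}).

\begin{proposition}\label{spike}
Write $w=y\sqrt{-s/2}$ and $y=z-1/z$ with $z>0$. For all $\beta>0$, $w\in\mathbb R$, $\eps\le c$ and $M\ge2$:
\[
\ln\frac{\FF_\beta(s,w)}{\FF_\beta(s)}=-\frac1{\eps_2}\Big(\frac1z+\frac1{3z^3}\Big)+\ln\frac{z^{2-\kappa}(1+z)^{\kappa-1}}{\sqrt{1+z^2}}-\frac1{\eps_2}\sum_{k=2}^{M-1}\int_y^\infty V_k\,\dd y+\widetilde R_M,
\]
where the $V_k$ are given by the recursion of Eqn.~\ref{eq:rec}, and $|\widetilde R_M|\le M!\,(C\eps)^M/(\eps_2z)$.
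\end{proposition}

There remain the two sides of the quadrant, where only one parameter tends to $0$ and the series can no longer be truncated. The side $\eps_2\to0$ is the limit $\beta\to\infty$ at fixed $s$. Let $s_*=-2.338\ldots$ be the largest zero of $\Ai$. Let $q(x;\alpha)$ be the solution of $q''=2q^3+xq$ which behaves like $\alpha\,\Ai(x)$ at $+\infty$ \cite{HM}.

\begin{proposition}\label{cold}
Fix $s<s_*$. There is a unique $\alpha>0$ such that $q(\cdot\,;\alpha)$ is finite and positive on $(s,\infty)$ and vanishes at $s$. With $I(s)=\int_s^\infty q^4(x;\alpha)\,\dd x$:
\[
\FF_\beta(s)\mathop{\sim}_{\beta\to\infty}\frac{e^{-\kappa I(s)}}{\sqrt{\pi\kappa\,\alpha\,q'(s;\alpha)\,\partial_\alpha q(s;\alpha)}} .
\]
\end{proposition}

The rate $I$ was found by Comtet, Le Doussal and Smith \cite{CLS} with a saddle point argument. We prove it and compute the prefactor.

The side $\eps_1\to0$ is the limit $\beta\to0$ at fixed $X=\kappa^{2/3}s$. Consider on $L^2(\mathbb R)$ the quartic oscillator:
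\[
H_X=-\partial_W^2+\tfrac14(W^2-X)^2-W .
\]
Let $\lambda(X)$ be its lowest eigenvalue, $\psi_X>0$ its normalized ground state, and $\mu(X)=\int W\psi_X^2\,\dd W$.

\begin{proposition}\label{hot}
Fix $X\in\mathbb R$, and set $J(X)=\int_X^\infty\lambda$. Then:
\[
\FF_\beta(\kappa^{-2/3}X)\mathop{\sim}_{\beta\to0}B(X)\,e^{-J(X)/\kappa},
\]
where $B$ is the product of two finite and positive limits:
\[
B(X)=\lim_{W\to+\infty}\Big[\psi_X(W)\,e^{\frac{W^3}{6}-\frac{XW}{2}}\Big]\cdot\lim_{Y\to+\infty}\Big[\frac{\pi^{1/4}}{Y^{1/8}}\exp\Big(\frac{Y^{3/2}}{3}-\frac12\int_X^Y\mu\Big)\Big].
\]
\end{proposition}

These deviations lie to the left of the Gumbel fluctuations found by Allez and Dumaz \cite{AD}. Since Proposition~\ref{main} is uniform, we may exchange the limits in $s$ and in $\beta$. This gives a meaning to the extreme coefficients of $\mathcal F_k$.

\begin{corollary}\label{NS}
Let $c_*=\zeta'(-1)-\frac1{12}+\frac{25}{24}\ln2$. When $t\to+\infty$, we have the asymptotic expansions:
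\begin{align*}
I(-t)&\sim\frac{t^3}{12}-\frac{\sqrt2}{3}t^{3/2}-\frac{\ln t}{8}+c_*-\sum_{k\ge3}\mathcal F_k(1,0)\,(t/2)^{3-3k/2},\\
J(-t)&\sim\frac{t^3}{12}+\frac{\sqrt2}{3}t^{3/2}-\frac{\ln t}{8}+c_*-\sum_{k\ge3}(-1)^k\mathcal F_k(1,0)\,(t/2)^{3-3k/2}.
\end{align*}
\end{corollary}

The left tail is studied in \cite{Duan,LZ} through loop equations at finite $n$. We work instead with the partial differential equation of \cite{BV}. Approximate solutions of this equation were used by Duan for the right tail. Our starting point is that $\partial_w\ln\FF_\beta(s,w)$ solves a viscous Burgers equation whose stationary profile is $\Sigma_{\mathrm{TW}}$, and that this profile attracts at a rate independent of the viscosity. We use Theorem~\ref{known} only to identify the constant and the polynomials produced by our argument.

\subsection*{Outline}

We first attach to $\Sigma_{\mathrm{TW}}$ a formal solution of the Burgers equation (Sections~\ref{sec:curve}-\ref{sec:growth}), and give conditions under which it approximates a true solution (Section~\ref{sec:stab}, Thm.~\ref{stab}). We check these conditions for Tracy-Widom laws in Section~\ref{sec:2}, which proves Propositions~\ref{main} and \ref{spike}. The two limits in $\beta$ are treated in Section~\ref{sec:3}.

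\section{The curve $\Sigma_{\mathrm{TW}}$ and a Burgers equation}

\subsection{Spectral curve and recursion}\label{sec:curve}

Let $\kappa>0$ be given, so that $\eps_1$ and $\eps_2$ are functions of $N$. For a function $V(N,y)$, we define:
\[
E[V]=\Big(2+y^2-\frac{\eps_1y}{4}\Big)V-V^2-\eps_2\,\partial_yV,\qquad
\mathcal B[V]=\frac34(\partial_N+\eps_1)V+\partial_yE[V].
\]
We look for a formal solution $V=\sum_{k\ge0}V_k$ of $\mathcal B[V]=0$, where $V_k$ is a homogeneous polynomial of degree $k$ in $(\eps_1,\eps_2)$ with coefficients smooth in $y\in\mathbb R$. Let $E_k$ be the part of degree $k$ in $E[V]$.

To leading order, $E_0=(2+y^2)V_0-V_0^2$ must be constant. The choice $E_0=1$ says that $(V_0,y)$ lies on $\Sigma_{\mathrm{TW}}$, and we take the branch:
\[
V_0=z^{-2},\qquad y=z-1/z,\qquad z>0 .
\]
The coordinate $\eta=(z-1)/(z+1)$ maps the $y$ axis to $(-1,1)$, and $y=4\eta/(1-\eta^2)$. We shall need three functions:
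\[
a=\frac{\dd\eta}{\dd y}=\frac{(1-\eta^2)^2}{4(1+\eta^2)},\qquad
P=2+y^2-2V_0=\frac{2\eta}{a},\qquad
m=\frac1{(1+z)^2}=\frac{(1-\eta)^2}{4}.
\]
Notice that $P=y\sqrt{y^2+4}$ and $a\le2m$. Since $(\partial_N+\eps_1)V_k=(1-k)\eps_1V_k$, the equations at order $k\ge1$ are:
\begin{equation}\label{eq:rec}
\begin{gathered}
PV_k=E_k+S_k,\qquad \partial_yE_k=\tfrac34(k-2)\,\eps_1V_{k-1},\\
S_k=\frac{\eps_1}{4}\,yV_{k-1}+\eps_2\,\partial_yV_{k-1}+\sum_{j=1}^{k-1}V_jV_{k-j}.
\end{gathered}
\end{equation}
Regularity at the zero $y=0$ of $P$ imposes $E_k(0)=-S_k(0)$, so the recursion has a unique solution. The first step gives:
\begin{equation}\label{eq:V1}
E_1=\eps_2-\eps_1+\eps_1\Big(\frac3{4z}+\frac1{4z^3}\Big),\qquad
V_1=a\Big(\frac{2\eps_2-\eps_1}{1+\eta}-\frac{\eps_2\,\eta}{1+\eta^2}\Big).
\end{equation}
Thus $V_1(0)=(2\eps_2-\eps_1)/4$ and $\partial_yV_1(0)=(\eps_1-3\eps_2)/16$, which determines the constant $E_2=-S_2(0)$. If we set $e_k=\lim_{y\to+\infty}y^2V_k$, we find:
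\begin{equation}\label{eq:ek}
e_0=1,\qquad e_1=\eps_2-\eps_1,\qquad e_2=-\frac{\eps_1^2-3\eps_1\eps_2+\eps_2^2}{16}.
\end{equation}

\subsection{Growth of the coefficients}\label{sec:growth}

\begin{lemma}\label{gevrey}
For $k\ge1$, the functions $V_k/m$, $V_k$ and $yV_k$ are analytic in $\eta\in[-1,1]$. There is an absolute constant $C_1$ such that $|V_k|/m$, and the $C^2([-1,1])$ norms of $V_k$ and $yV_k$, are at most $k!\,(C_1\eps)^k$.
\end{lemma}

In particular $e_k$ exists, because $y^2m\to1$ when $y\to+\infty$.

\begin{proof}
We use Nagumo's norms \cite{Nag}. Let $U$ be the set of $\eta\in\mathbb C$ at distance less than $1/2$ from $[-1,1]$. For $g$ holomorphic in $U$, put:
\[
\|g\|_k=\sup_U|g|\,d^{\,k},\qquad d(\eta)=\min\big(\tfrac14,\mathrm{dist}(\eta,\partial U)\big).
\]
Clearly $\|g\|_{k+1}\le\|g\|_k$ and $\|gh\|_{k+l}\le\|g\|_k\|h\|_l$. Moreover:
\[
\|g'\|_{k+1}\le e(k+1)\|g\|_k,\qquad
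\Big\|\frac1\eta\int_0^\eta g\Big\|_k\le\|g\|_k,\qquad
\Big\|\frac{g-g(0)}{\eta}\Big\|_k\le8\|g\|_k .
\]
The first bound is Cauchy's inequality on a circle of radius $d/(k+1)$. The second holds because $d$ is nonincreasing along rays from $0$. The third is clear for $|\eta|\ge1/4$, and extends by the maximum principle to the disc $|\eta|\le1/4$, where $d=1/4$.

The functions $a$ and $ya$ are holomorphic and bounded in $U$. By Eqn.~\ref{eq:V1}, $V_1/m$, $V_1$ and $yV_1$ are holomorphic and $O(\eps)$ there. For $k\ge2$, Eqn.~\ref{eq:rec} reads, in terms of $D_k=V_k/a$:
\[
D_k=\frac38(k-2)\,\frac{\eps_1}{\eta}\int_0^\eta D_{k-1}\,\dd\eta+\frac{S_k-S_k(0)}{2\eta},
\]
the first term being absent for $k=2$. So $D_k$ is holomorphic in $U$ for $k\ge2$. Let $n_k$ be the largest of $\|V_k\|_k$, $\|yV_k\|_k$ and, if $k\ge2$, $\|D_k\|_k$. For some absolute $C_0$:
\[
n_1\le C_0\,\eps,\qquad n_k\le C_0\Big(k\eps\,n_{k-1}+\sum_{j=1}^{k-1}n_jn_{k-j}\Big).
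\]
As $\sum_{j=1}^{k-1}j!(k-j)!\le k!$, an induction gives $n_k\le C_0(C_0+C_0^2)^{k-1}k!\,\eps^k$. We conclude with Cauchy's inequality, since $d=1/4$ within distance $1/4$ of $[-1,1]$.
\end{proof}

\subsection{From formal to true solutions}\label{sec:stab}

\begin{theorem}\label{stab}
Let $V$ be a smooth function, defined for $\eps\le1$ and $y\in\mathbb R$. Assume that:
\begin{itemize}
\item[$(i)$] $\mathcal B[V]=0$ and $V\ge0$.
\item[$(ii)$] $|V-y^2|\le K$ for $y\le0$.
\item[$(iii)$] $V\le K/(1+y)^2$ for $y\ge0$.
\end{itemize}
Then there are $c,C>0$, depending only on $K$, such that for $\eps\le c$, $y\in\mathbb R$ and $M\ge2$:
\begin{equation}\label{eq:stab}
\Big|V-\sum_{k=0}^{M-1}V_k\Big|\le M!\,(C\eps)^M\,m .
\end{equation}
\end{theorem}

\begin{proof}
To prove the bound at $N=N_1$, we work on the strip $N_1/2\le N\le N_1$. Let $\bar\eps\le2c$ be the value of $\eps$ at $N_1/2$. Put $\omega_k=k!(C_1\bar\eps)^k$, $M_0=\lfloor1/(2C_1\bar\eps)\rfloor$ and $\widetilde V=\sum_{k<M}V_k$. We take $c$ small, and first assume $2\le M\le M_0$.

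\emph{The residual.} For $k<M$ we have $\omega_{k+1}\le\omega_k/2$. So $\widetilde V-V_0$ and its $y$ derivative are $O(\bar\eps)\,m$. By Eqn.~\ref{eq:rec}:
\[
\mathcal B[\widetilde V]=\frac34(2-M)\eps_1V_{M-1}-a\,\partial_\eta\Big[\frac{\eps_1}{4}yV_{M-1}+\eps_2\,a\,\partial_\eta V_{M-1}+\sum_{\substack{j,l<M\\ j+l\ge M}}V_jV_l\Big].
\]
Over the range of the last sum, $\sum\omega_j\omega_l\le2\sum_{j=1}^{M-1}\omega_j\omega_{M-j}\le2\omega_M$. Lemma~\ref{gevrey} then gives $|\mathcal B[\widetilde V]|\le C_2\,\omega_M\,m$, with $C_2$ absolute.

\emph{Barriers.} The weight $m$ is decreasing, and satisfies:
\begin{equation}\label{eq:key}
\partial_y(Pm)+2V_0\,\partial_ym=\frac{2(1+z^4)}{z+z^2+z^3+z^4}\,m\ \ge\ \frac45\,m .
\end{equation}
The inequality follows from $z+z^3\le1+z^4$ and $2z^2\le1+z^4$. For any function $\theta(N)$:
\begin{gather*}
\mathcal B[\widetilde V+\theta m]=\mathcal B[\widetilde V]+\tfrac34(\theta'+\eps_1\theta)\,m+\theta\,\Gamma,\\
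\Gamma=\partial_y(Pm)-2\theta m\,\partial_ym-\partial_y\Big[\Big(\frac{\eps_1y}{4}+2(\widetilde V-V_0)\Big)m\Big]-\eps_2\,\partial_y^2m .
\end{gather*}
The last two terms of $\Gamma$ are $O(\bar\eps)\,m$, because $\partial_ym$, $y\,\partial_ym$ and $\partial_y^2m$ are $O(m)$. At a point where $\theta\ge0$ or $\widetilde V+\theta m\ge0$, we have $-\theta m\le V_0+O(\bar\eps)$. At such a point, Eqn.~\ref{eq:key} gives $\Gamma\ge\frac34m$ if $c$ is small enough.

By $(i)$-$(iii)$, $|V-\widetilde V|\le C_3m$ on the strip, with $C_3$ depending only on $K$. We set:
\[
V^\pm=\widetilde V\pm\delta(N)\,m,\qquad \delta(N)=C_3\,e^{-(N-N_1/2)}+2C_2\,\omega_M .
\]
Since $\delta'+\delta=2C_2\omega_M$, we get $\mathcal B[V^+]\ge0$ everywhere, and $\mathcal B[V^-]\le0$ wherever $V^-\ge0$.

\emph{Comparison.} The function $\Delta=\pm(V-V^\pm)$ is bounded, and nonpositive at $N=N_1/2$. For the lower sign, $\Delta>0$ implies $V^->V\ge0$. So, for both signs, we have wherever $\Delta>0$:
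\[
\frac34\partial_N\Delta-\eps_2\partial_y^2\Delta+\Big(2+y^2-\frac{\eps_1y}{4}-2V\Big)\partial_y\Delta+\Big(2y+\frac{\eps_1}{2}-2\partial_yV^\pm\Big)\Delta\le0 .
\]
The two coefficients in brackets are $P+O(1+|y|)$ and $\partial_yP+O(1)$, with $yP\ge0$ and $\partial_yP>0$. Hence, for $L$ large, this linear operator is strictly positive on $g=e^{LN}\sqrt{1+y^2}$. For $\nu>0$, the function $\Delta-\nu g$ is negative initially and for large $|y|$, and a first zero would contradict the inequality above. Letting $\nu\to0$, we obtain $\Delta\le0$. Thus $|V-\widetilde V|\le\delta(N_1)\,m$ at $N=N_1$. As $e^{-N_1/2}\le M!\,(2/N_1)^M\le M!\,\bar\eps^M$, this proves Eqn.~\ref{eq:stab} for $M\le M_0$.

Finally, enlarge $C$ so that $C\ge C_1$ and $C\eps M_0\ge2$. From $k=M_0$ on, $k!(C\eps)^k$ at least doubles at each step. For $M>M_0$, we add to the bound for $M_0$ the bounds of Lemma~\ref{gevrey} for $V_{M_0},\ldots,V_{M-1}$. The total is at most $2\,M!(C\eps)^Mm$.
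\end{proof}

\section{Application to Tracy-Widom laws}\label{sec:2}

\subsection{The stochastic Airy operator}\label{sec:SAO}

Let $b$ be a standard Brownian motion and $\sigma=2/\sqrt\beta$. For $f$ smooth with compact support in $[0,\infty)$, consider the quadratic form:
\begin{equation}\label{eq:form}
w\,f(0)^2+\int_0^\infty\big(f'^2+(x+s)f^2\big)\,\dd x+\sigma\int_0^\infty f^2\,\dd b ,
\end{equation}
the last integral being defined by parts. Then $\FF_\beta(s,w)$ is the probability that this form is nonnegative \cite{BV}, and $\FF_\beta(s)$ is the probability that it is nonnegative when $f(0)=0$ \cite{RRV}. We rely on \cite[Thm.~1.7]{BV}:

\begin{theorem}\label{BVth}
$\FF_\beta(s,w)$ is the probability that the diffusion $\dd p=(x-p^2)\dd x+\sigma\,\dd b$, started from $w$ at time $x=s$, never reaches $-\infty$. It satisfies:
\[
\big(\partial_s+\kappa^{-1}\partial_w^2+(s-w^2)\partial_w\big)\FF_\beta(s,w)=0 .
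\]
It tends to $1$ when $s,w\to+\infty$, and to $\FF_\beta(s)$ when $w\to+\infty$.
\end{theorem}

The function $u(t,w)=\FF_\beta(-t,w)$ is thus smooth, and it is positive by the strong maximum principle. By Eqn.~\ref{eq:form}, it is nonincreasing in $t$ and nondecreasing in $w$. It is also log-concave in $w$. Indeed, the pairs $(b,w)$ for which the form is nonnegative form an intersection of closed half-spaces, and the Wiener measure is log-concave \cite{Bor}. Log-concavity in the variable $s$ was proved in \cite{BKM}: $\FF_\beta$ has a log-concave density, so it is $C^1$.

Hence $v=\partial_w\ln u$ is nonnegative and nonincreasing in $w$, and:
\begin{gather}
-\partial_t\ln u=(t+w^2)v-\kappa^{-1}(\partial_wv+v^2)\ \ge0,\label{eq:ric}\\
\mathcal C[v]:=\partial_tv+\partial_w\big[(t+w^2)v-\kappa^{-1}(\partial_wv+v^2)\big]=0 .\nonumber
\end{gather}
For $t>0$, we rescale by $t=2r^2$, $N=r^3$, $w=ry$ and $v=\kappa r^2V$. In the variables $(N,y)$, these equations become:
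\begin{equation}\label{eq:scaled}
\eps_2\,\partial_y\ln u=V,\qquad -\tfrac34\,\eps_2\,\partial_N\ln u=E[V],\qquad \mathcal B[V]=0 .
\end{equation}

\subsection{Proof of Propositions~\ref{main} and \ref{spike}}

We go through the hypotheses of Thm.~\ref{stab}.
\begin{itemize}
\item[$\bullet$] Hypothesis $(i)$ follows from Eqn.~\ref{eq:scaled} and $v\ge0$.
\item[$\bullet$] If $\eps\le1$, then $r\ge\max(1,\kappa^{-1/3})$. So Lemma~\ref{apriori} below gives $(ii)$ and $(iii)$ with $K=4e^5$, whatever the value of $\beta$.
\end{itemize}
Therefore Eqn.~\ref{eq:stab} holds with absolute constants. We integrate it from $y$ to $+\infty$, using $\int_y^\infty m\,\dd y\le1/z$ and:
\[
\int_y^\infty V_0\,\dd y=\frac1z+\frac1{3z^3},\qquad
-\frac1{\eps_2}\int_y^\infty V_1\,\dd y=(2-\kappa)\ln\frac{1+\eta}{2}-\frac12\ln\frac{1+\eta^2}{2}.
\]
This is Proposition~\ref{spike}.

Next, we integrate $\partial_N\ln u=-4E[V]/(3\eps_2)$ between two values of $N$, average over $y\in[Y,Y+1]$, and let $Y\to+\infty$. The left side tends to the increment of $\ln\FF_\beta$. By $(iii)$, the average of $E[V]-y^2V$ tends to $0$ uniformly in $N$. Besides, $y^2V$ is controlled by Eqn.~\ref{eq:stab}, where $y^2V_k\to e_k$ and $y^2m\to1$. The two values of $N$ being arbitrary, we obtain:
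\begin{equation}\label{eq:der}
\Big|N\partial_N\ln\FF_\beta+\frac{4}{3\eps_1\eps_2}\sum_{k=0}^{M-1}e_k\Big|\le\frac43\,\frac{M!\,(C\eps)^M}{\eps_1\eps_2}.
\end{equation}
At fixed $\beta$, the right side is proportional to $N^{2-M}$. For $M\ge3$, integrating it against $\dd N/N$ up to infinity only divides it by $M-2$. By Eqn.~\ref{eq:ek}, the terms $k=0,1,2$ integrate to the first three terms of Eqn.~\ref{eq:exp}. We thus get an expansion of the form of Eqn.~\ref{eq:exp}, with a constant of integration and with the polynomials:
\[
\mathcal F_k=\frac{4\,e_k}{3(k-2)},\qquad k\ge3 .
\]
Since $s\,\partial_s=\frac32N\partial_N$, its remainder obeys the bound of Proposition~\ref{main}, after enlarging $C$. For each $\beta$ the asymptotic expansion is unique, so the constant and the polynomials are those of Thm.~\ref{known}. \hfill$\square$

\medskip
It remains to prove the a priori bounds. We allow both signs of $t$, as this will be needed in Section~\ref{sec:hot}.

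\begin{lemma}\label{apriori}
Let $\kappa>0$, $t_1\in\mathbb R$ and $r\ge\max\big(1,\kappa^{-1/3},\sqrt{|t_1|/2}\big)$. Then $V(y)=v(t_1,ry)/(\kappa r^2)$ satisfies:
\[
|V-y^2|\le4\quad\text{for }y\le0,\qquad\qquad V\le\frac{4e^5}{(1+y)^2}\quad\text{for }y\ge0 .
\]
\end{lemma}

\begin{proof}
Let $t_0=t_1-1/r$. We work on $t_0\le t\le t_1$, where $|t|\le3r^2$, and write $\tau=t-t_0$.

\emph{Upper bound.} Fix $t$, and put $Z=v(t,ry)/(\kappa r^2)-y^2-4$. Since $\kappa r^3\ge1$, Eqn.~\ref{eq:ric} gives wherever $Z\ge0$:
\[
(\kappa r^3)^{-1}\partial_yZ\le-(Z+y^2+4)(Z+1)+2|y|\le-Z^2-3 .
\]
If $Z$ were nonnegative at some point, it would blow up at a finite distance to the left of that point. Hence $v\le\kappa(w^2+4r^2)$. By monotonicity, $v\le4\kappa r^2$ for $w\ge0$.

The next two steps use the following remark. If $v_1-v_2$ reaches a positive maximum on a space-time domain, away from its parabolic boundary, then at this point:
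\begin{equation}\label{eq:mp}
\partial_wv_1=\partial_wv_2,\qquad \mathcal C[v_1]-\mathcal C[v_2]\ge2\big(w-\kappa^{-1}\partial_wv_1\big)(v_1-v_2).
\end{equation}

\emph{Decay at $+\infty$.} For $w\ge0$, let:
\[
v_+=\frac{4\kappa r^2}{(1+\tau w)^2}\,\exp\Big(3r^2\tau^2+\frac{2\tau^3}{\kappa}\Big).
\]
The function $g=(1+\tau w)^{-2}$ satisfies $\partial_tg+\partial_w(w^2g)=0$, $-2\tau g\le\partial_wg\le0$ and $\partial_w^2g\le6\tau^2g$. It follows that $\mathcal C[v_+]\ge0$. We have $v\le v_+$ at $\tau=0$ and at $w=0$. By log-concavity $v\le-w^{-1}\ln u(t,0)$, which tends to $0$ uniformly when $w\to+\infty$. So a positive supremum of $v-v_+$ would be attained, in contradiction with Eqn.~\ref{eq:mp}. Hence $v\le v_+$, and at $\tau=1/r$ this is the claim for $y\ge0$.

\emph{Lower bound.} Let $L=\tau^{-2}+3r^2$ and $v_-=\kappa(w^2-L)$. For $w\le-\sqrt L$, we have $|w|\ge1/\tau$ and $L+t\ge\tau^{-2}$, so:
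\[
\mathcal C[v_-]=2\kappa\big(\tau^{-3}+w(L+t)\big)-2<0 .
\]
To deal with $w=-\infty$, we kill the diffusion at the level $-R$. For $p$ started from $w>-R$ at time $-t$, put:
\[
u_R(t,w)=\mathbb E\big[u(t_0,p(-t_0))\,;\ p>-R\text{ on }[-t,-t_0]\big].
\]
This function solves the same equation as $u$. It is positive, nondecreasing in $w$, and increases to $u$ when $R\to\infty$. For $t>t_0$, it is smooth up to $w=-R$, where it vanishes with a positive slope by Hopf's lemma. So $v_R=\partial_w\ln u_R$ tends to $+\infty$ there, locally uniformly in $t$.

Consider the bounded region $-R<w\le-\sqrt L$, on which $\tau>1/R$. The difference $v_--v_R$ tends to $-\infty$ on its left boundary, and is nonpositive on its right boundary. As $w-\kappa^{-1}\partial_wv_-=-w>0$, Eqn.~\ref{eq:mp} shows that $v_-\le v_R$. At $t=t_1$, this means that $u_R\,e^{-\kappa(w^3/3-4r^2w)}$ is nondecreasing on $(-R,-2r]$. Letting $R\to\infty$, we get $V\ge y^2-4$ for $y\le-2$. For $-2\le y\le0$, the same bound follows from $V\ge0$.
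\end{proof}

\section{The limits $\beta\to\infty$ and $\beta\to0$}\label{sec:3}

\subsection{Proof of Proposition~\ref{cold}}

We apply Laplace's method for Gaussian measures around the saddle point of \cite{CLS}. Norms are in $L^2(0,\infty)$, and operators carry the Dirichlet condition at $0$.

\emph{The saddle point.} The functional $\int_0^\infty(\varphi'^2+(x+s)\varphi^2+\varphi^4)\,\dd x$, with $\varphi(0)=0$, is coercive. It takes negative values because $s<s_*$. So it has a positive minimizer $\varphi$, which is the ground state, with eigenvalue $0$, of:
\[
L_-=-\partial_x^2+x+s+2\varphi^2 .
\]
If $\varphi_1,\varphi_2$ both have this last property, we test the operator of each on the other and add the results. This gives $-\int(\varphi_1^2-\varphi_2^2)^2\ge0$, whence uniqueness. Every real solution of Painlev\'e II which tends to $0$ at $+\infty$ is one of the $q(\cdot\,;\alpha)$ \cite{HM}. Thus $\varphi(x)=q(s+x;\alpha)$ for a unique $\alpha>0$, and $I=\int\varphi^4$.

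\emph{Gaussian integration.} Let $\mathbf e=\varphi^2/\sqrt I$, and let $\Pi$ be the projection on $\mathbf e^\perp$. We split the white noise as $b'=Z\,\mathbf e+\xi$, where $Z$ is a standard Gaussian independent of $\xi=\Pi b'$. With $h=2\sqrt I/\sigma=\sqrt{2\kappa I}$, the substitution $Z=h+\theta/h$ gives:
\[
\FF_\beta(s)=\frac{e^{-\kappa I}}{\sqrt{4\pi\kappa I}}\int_{\mathbb R}e^{-\theta-\theta^2/2h^2}\,\Prob\Big[L_-+\sigma\xi+\frac{\sigma^2\theta}{2I}\varphi^2\ge0\Big]\dd\theta .
\]
Testing the operator on $\varphi$ shows that the probability vanishes for $\theta<0$.

Almost surely, the form $f\mapsto\int\xi f^2$ is bounded by a multiple of the form of $L_-+1$ \cite[Section~2]{RRV}. So analytic perturbation theory applies \cite[Ch.~VII]{Kato}. Let $G$ be the inverse of $L_-$ on $\varphi^\perp$, extended by $0$. For fixed $\xi$ and $\theta$, the lowest eigenvalue of the operator above is:
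\[
\frac{\sigma^2}{\|\varphi\|^2}\Big(\frac\theta2-Q\Big)+O(\sigma^3),\qquad Q=\langle\xi\varphi,G\,\xi\varphi\rangle\ge0 .
\]
The operator $\varphi G\varphi$ is of trace class, since the kernel of $G$ is bounded on the diagonal. By dominated convergence, the integral over $\theta$ tends to:
\[
\mathbb E\big[e^{-2Q}\big]=\mathcal D^{-1/2},\qquad \mathcal D=\det(1+4\,\Pi\varphi G\varphi\Pi).
\]

\emph{The determinant.} Put $L_+=L_-+4\varphi^2$. Let $j_\pm(x;\nu)$ be the solutions of $(L_\pm+\nu)j=0$ which behave like $\alpha\,\Ai(x+s+\nu)$ at $+\infty$. For $\nu>0$, the Jost-Pais formula \cite{GM} states that:
\[
\det\big(1+4\varphi(L_-+\nu)^{-1}\varphi\big)=\frac{j_+(0;\nu)}{j_-(0;\nu)} .
\]
We compare the residues at $\nu=0$. The polar part of $4\varphi(L_-+\nu)^{-1}\varphi$ is $4I/(\nu\|\varphi\|^2)$ times the projection on $\mathbf e$. So the residue of the left side is $4I\mathcal D/\|\varphi\|^2$. On the right side, $j_-(x;0)=\varphi(x)$ and $j_+(x;0)=\alpha\,\partial_\alpha q(s+x;\alpha)$. Integrating $L_-\partial_\nu j_-=-\varphi$ against $\varphi$, we find $\partial_\nu j_-(0;0)=\|\varphi\|^2/\varphi'(0)$. Hence:
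\[
4I\,\mathcal D=\alpha\,q'(s;\alpha)\,\partial_\alpha q(s;\alpha),
\]
which ends the proof. \hfill$\square$

\subsection{Proof of Proposition~\ref{hot}}\label{sec:hot}

For small $\beta$ the diffusion is nearly stationary, a fact already exploited in \cite{AD}. We make it quantitative by an adiabatic argument. Let $\kappa\le1$, and:
\[
\widehat u(X,W)=\FF_\beta(\kappa^{-2/3}X,\kappa^{-1/3}W),\qquad \rho_X=e^{XW-W^3/3},\qquad \Psi(X)=\widehat u(X,\cdot)\,\rho_X^{1/2}.
\]
The equation of Thm.~\ref{BVth} becomes:
\[
\kappa\,\partial_X\Psi=H_X^\kappa\Psi,\qquad H_X^\kappa=H_X+\kappa W/2 .
\]
We use Lemma~\ref{apriori} with $r=\kappa^{-1/3}\max(1,\sqrt{|X|/2})$. It gives $\Psi=O(e^{-|W|^3/7})$, locally uniformly in $X$. The derivatives decay similarly by interior parabolic estimates, so the equation holds in $L^2(\mathbb R)$. The lemma also gives, with $C(X)$ independent of $\kappa$:
\begin{equation}\label{eq:harnack}
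0\le\ln\widehat u(X,+\infty)-\ln\widehat u(X,W)\le C(X)/W,\qquad W>0 .
\end{equation}

Fix a smooth function $g_0$ with values in $[0,1]$, equal to $0$ for $W\le-1$ and to $1$ for $W\ge0$. By Laplace's method:
\[
\mathcal Z(X):=\int g_0^2\,\rho_X\,\dd W\mathop{\sim}_{X\to+\infty}\sqrt\pi\,X^{-1/4}e^{\frac23X^{3/2}} .
\]
We set $\vartheta_X=\mathcal Z(X)^{-1/2}g_0\,\rho_X^{1/2}$ and $Y=(\ln\kappa)^2$. Two facts are proved below.
\begin{itemize}
\item[$\bullet$] On any half-line $X\ge X_0$, the gap between the two lowest eigenvalues of $H_X$ is bounded from below, $0\le\lambda=O(1/\mathcal Z)$, and $\|\psi_X-\vartheta_X\|=O(\mathcal Z^{-1/2})$ (Lemma~\ref{gap}).
\item[$\bullet$] $\|\mathcal Z(Y)^{-1/2}\Psi(Y)-\vartheta_Y\|\to0$ when $\kappa\to0$ (Lemma~\ref{start}).
\end{itemize}
In the sense of forms, $W^4\le C(H_X+1+X^2)$, so $\|W^2\psi_X\|$ grows at most polynomially in $X$. Since $\int W\vartheta_X^2=\mathcal Z'/\mathcal Z$, the first fact shows that $\lambda$ and $\mu-\mathcal Z'/\mathcal Z$ are integrable at $+\infty$. Hence $J$ is finite, and the second limit in $B(X)$ exists and is positive. Call it $B_0(X)$. It is the limit of $\mathcal Z(Y)^{1/2}\exp(-\frac12\int_X^Y\mu)$.

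We write $\widetilde O$ for a bound valid up to a power of $|\ln\kappa|$, uniformly on $[X_0,Y]$. By the form bound above and perturbation theory, $H_X^\kappa$ has a gap at least $\gamma>0$ on this interval for small $\kappa$. Its lowest eigenvalue and its ground state satisfy:
\[
\lambda^\kappa=\lambda+\kappa\mu/2+\widetilde O(\kappa^2),\qquad\|\psi^\kappa-\psi_X\|=\widetilde O(\kappa),\qquad
\|\partial_X\psi^\kappa\|\le\frac{\|(X-W^2)\psi^\kappa\|}{2\gamma}=\widetilde O(1).
\]
Let:
\[
\Omega(X)=\mathcal Z(Y)^{-1/2}\exp\Big(\frac1\kappa\int_X^Y\lambda^\kappa\Big)\Psi(X)=A(X)\,\psi^\kappa+\Omega^\perp,
\]
with $\Omega^\perp$ orthogonal to $\psi^\kappa$. The two facts give $A(Y)\to1$ and $\|\Omega^\perp(Y)\|\to0$. Since $\kappa\,\partial_X\Omega=(H_X^\kappa-\lambda^\kappa)\Omega$, we have $\|\Omega(X)\|\le\|\Omega(Y)\|$ for $X\le Y$, and:
\[
A'=\langle\Omega^\perp,\partial_X\psi^\kappa\rangle,\qquad
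\tfrac12\,\partial_X\|\Omega^\perp\|^2\ge\frac\gamma\kappa\|\Omega^\perp\|^2-AA' .
\]
Integrating backwards from $Y$, we find $\|\Omega^\perp(X)\|\le e^{-\gamma(Y-X)/\kappa}+\widetilde O(\kappa)$, and then $A(X)=A(Y)+\widetilde O(\kappa)$. So $\Omega(X)\to\psi_X$ for fixed $X$. As $J(Y)/\kappa\to0$, this means that:
\[
e^{J(X)/\kappa}\,\widehat u(X,W)\longrightarrow B_0(X)\,\psi_X(W)\,\rho_X(W)^{-1/2}
\]
locally in $L^2$. The convergence is also pointwise, because the left side is monotone in $W$ and the right side is continuous. By Eqn.~\ref{eq:harnack}, the right side has a finite positive limit at $W=+\infty$, and the convergence extends to that point. \hfill$\square$

\begin{lemma}\label{gap}
For $X\ge X_0$, the gap of $H_X$ is bounded from below, $0\le\lambda(X)=O(1/\mathcal Z(X))$, and $\|\psi_X-\vartheta_X\|=O(\mathcal Z(X)^{-1/2})$.
\end{lemma}

\begin{proof}
We have $\langle g\rho_X^{1/2},H_X\,g\rho_X^{1/2}\rangle=\int g'^2\rho_X$. So $H_X\ge0$, and the energy of $\vartheta_X$ is $O(1/\mathcal Z)$. It is therefore enough to bound the gap. The gap is positive and continuous in $X$, so we may assume $X$ large.

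Changing $W$ to $-W$ in $H_X\ge0$, we get $H_X\ge-2W$. We average this with $H_X\ge\frac14(W^2-X)^2-W$:
\[
H_X\ge\tfrac18(W^2-X)^2-\tfrac32W .
\]
Thus $H_X\ge\sqrt X/2$ on functions supported in $W\le\sqrt X/2$. On $W\ge\sqrt X/4$, we have $-\partial_W^2\ln\rho_X\ge\sqrt X/2$. By the Brascamp-Lieb inequality \cite{BL}, $H_X\ge\sqrt X/2$ on functions supported there and orthogonal to $\rho_X^{1/2}$. Splitting a function between the two regions with a smooth quadratic partition of unity costs $O(1/X)$ in the energy. By min-max, the second eigenvalue is at least $\sqrt X/2-O(1/X)$.
\end{proof}

\begin{lemma}\label{start}
With $Y=(\ln\kappa)^2$, we have $\|\mathcal Z(Y)^{-1/2}\Psi(Y)-\vartheta_Y\|\to0$ when $\kappa\to0$.
\end{lemma}

\begin{proof}
We first treat $W\le0$. On $[-\sqrt{3Y},0]$, $\rho_Y\le1$. Lemma~\ref{apriori} gives $\partial_W\ln\widehat u\ge W^2-2Y$, hence $\partial_W\ln(\widehat u^2\rho_Y)\ge W^2-3Y$. So $\int_{-\infty}^0\widehat u^2\rho_Y=O(\sqrt Y)$. This is negligible before $\mathcal Z(Y)$, and so is $\int_{-\infty}^0g_0^2\rho_Y$.

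For $W\ge0$, it suffices by monotonicity to show that $\widehat u(Y,0)\to1$. After rescaling $x$ by $\kappa^{1/3}$, the form of Eqn.~\ref{eq:form} is proportional to:
\[
\int_0^\infty\big(f'^2+(Y+\kappa x)f^2\big)\dd x+\sqrt2\int_0^\infty f^2\dd b .
\]
Let $\delta_j$ be the maximum of $|b-b(j)|$ on $[j,j+1]$. On this interval, an integration by parts gives:
\[
\sqrt2\,\Big|\int f^2\dd b\Big|\le\sqrt2\,\delta_j\int\big(f^2+4|ff'|\big)\le\int f'^2+(1+9\delta_j^2)\int f^2 .
\]
Therefore $1-\widehat u(Y,0)\le\sum_{j\ge0}\Prob[1+9\delta_j^2>Y+\kappa j]=O(\kappa^{-1}e^{-Y/18})$, which tends to $0$.
\end{proof}

\subsection{Proof of Corollary~\ref{NS}}

Fix $M$ and a large $t$. We take $s=-t$ in Eqn.~\ref{eq:exp}, divide by $\kappa$, and let $\kappa\to\infty$. The left side tends to $-I(-t)$ by Proposition~\ref{cold}, and $\chi_\beta/\kappa\to-c_*$ by Eqn.~\ref{eq:chi}. By Proposition~\ref{main}, $R_M/\kappa$ stays $O(t^{3-3M/2})$. This is the first expansion.

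For the second one, we take $s=-\kappa^{-2/3}t$, multiply by $\kappa$, and let $\kappa\to0$. Now $\eps_1\to0$ and $\eps_2=(t/2)^{-3/2}$. The left side tends to $-J(-t)$ by Proposition~\ref{hot}, and $\kappa R_M$ stays $O(t^{3-3M/2})$. The logarithmic term gives $\frac18\ln t-\frac1{12}\ln\kappa+o(1)$. It remains to see that $\kappa\chi_\beta-\frac1{12}\ln\kappa\to-c_*$.

Let $g(x)=x^{-2}\big(\frac{x}{e^x-1}-1+\frac x2-\frac{x^2}{12}\big)$, which tends to $-\frac1{12}$ at infinity. By dominated convergence:
\[
\int_0^\infty\frac{\kappa\,g(x)\,\dd x}{e^{\kappa x}-1}-\frac{\ln\kappa}{12}\longrightarrow\int_0^1g\,\frac{\dd x}{x}+\int_1^\infty\Big(g+\frac1{12}\Big)\frac{\dd x}{x}.
\]
For $-2<p<0$, we have $\int_0^\infty g\,x^{p-1}\dd x=\Gamma(p-1)\zeta(p-1)$. The limit above is the finite part of this function at $p=0$, namely $\frac{1-\gamma_{\mathrm E}}{12}-\zeta'(-1)$. Inserting it in Eqn.~\ref{eq:chi} gives $-c_*$. \hfill$\square$

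\end{document}
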